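\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\spfl}{\mathrm{sf}}
\newcommand{\iMaslov}{\mathrm i_{\mathrm{Maslov}}}
\newcommand{\iMorse}{\mathrm i_{\mathrm{Morse}}}
\newcommand{\ispec}{\mathrm i_{\mathrm{spectral}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[The index theorem in the degenerate case]{On the semi-Riemannian
index theorem in the degenerate case.\\ A proof by completing the square.}
\author{Claude}
\date{Autonomous unpublished manuscript}
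\subjclass[2020]{53C22, 53C50, 53D12, 58E10, 58J30}

\begin{document}

\begin{abstract}
The Maslov index, the spectral index and the generalized Morse index of a
semi-Riemannian geodesic are equal, whether or not its endpoints are
conjugate. We give a short and self-contained proof of this theorem of
Giamb\`o, Piccione and Portaluri. The final boundary condition is imposed by a
Lagrange multiplier, and the square is completed in two ways. One way produces
the index form, and the other produces the coordinates of the Lagrangian curve
of the geodesic. Degenerate conjugate points need no separate treatment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morse theory owes much of its usefulness to the fact that the index of a
critical point, which is defined on an infinite dimensional space of
variations, can be read from the solutions of an ordinary differential
equation. For a Riemannian geodesic, one counts conjugate points. When the
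metric is indefinite, both sides of this equality have to be changed, because
the index form has infinite index and conjugate points may accumulate
\cite{PT03}. The index is replaced by a spectral flow, and the number of
conjugate points by the Maslov index of a curve of Lagrangian subspaces, an
invariant first attached to semi-Riemannian geodesics by Helfer \cite{Hel}.
For geodesics with nonconjugate endpoints, index theorems involving the Maslov
index were obtained by Piccione and Tausk \cite{PT02} and by Piccione,
Portaluri and Tausk \cite{PPT}.

Conjugate endpoints are more delicate, since a small perturbation may remove
the degeneracy and change the indexes. Giamb\`o, Piccione and Portaluri
\cite[Theorem~4.9]{GPP} proved that
\[\iMaslov(\theta)=\ispec(\theta)=\iMorse(\theta)\]
for every geodesic $\theta$. They deform the problem to a real-analytic one,
develop a theory of partial signatures at a degeneracy instant, and compare
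these signatures order by order, using analytic families of eigenvectors and a
Gronwall estimate. A more general theorem of Zhu \cite{Zhu}, which also allows
degenerate endpoints, passes through the spectral flow of unbounded
self-adjoint operators; see \cite{HPW} for recent spectral flow formulas in
that setting. For nonconjugate endpoints, Musso, Pejsachowicz and Portaluri
\cite{MPP} gave a version in terms of a winding number. Waterstraat \cite{Wat}
found a short proof of it, which combines a perturbation to regular crossings
with a computation of index bundles in $K$-theory.

Our purpose is to prove the theorem of \cite{GPP}, in its full generality, by
linear algebra. A chart of the Lagrangian Grassmannian corresponds to a Robin
boundary condition at the final instant. The Lagrangian curve of the geodesic
lies in the domain of the chart exactly when the index form $B$ of the Robin
problem is nondegenerate. Let $S$ be the index form with fixed endpoints, and
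let $\psi$ be the symmetric form that represents the curve in the chart. Two
explicit substitutions give a congruence
\begin{equation}\label{eq:idea}
S\oplus h\;\cong\;B\oplus(-\psi),
\end{equation}
where $h$ is a fixed hyperbolic form. Neither $h$ nor $B$ changes its
(relative) index while the curve stays in the chart. So every change in the
index of $S$ is a change in the index of $-\psi$, and the theorem follows by
adding these changes over finitely many charts.

The argument never examines an individual conjugate point. It needs no
crossing forms, partial signatures, analyticity, genericity or unbounded
operators, and it does not use the homotopy invariance of the Maslov index.
From \cite{GPP} we take only definitions. The facts assumed are the spectral
theorem, the continuity of spectral projections, the basic properties of the
Fredholm index (see \cite{Kato}) and the compactness of the inclusion
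$H^1\subset L^2$.

The ingredients have a long history. The form $B$ already appears in the proof
in \cite{GPP}, where $S$ and $\psi$ are recognized as two of its restrictions,
but its nondegeneracy is not exploited there. Changes of boundary condition
are measured by forms on the space of Jacobi fields in the work of Duistermaat
\cite{Duis}. In the definite case, our index identity
(Proposition~\ref{thm:identity}) is a one dimensional analogue of
Friedlander's comparison of Dirichlet and Neumann eigenvalues \cite{Fri},
whose relation with the Maslov index is discussed in \cite{CJM}. In the
indefinite case, the identity is in substance an instance of the formula of
Benevieri and Piccione \cite{BP} for restrictions to subspaces of finite
codimension, which they use to pass from fixed endpoints to periodic
geodesics. We prove it directly, with the classical device of computing the
inertia of a bordered matrix by elimination \cite{Hay,CC,Mad}. Reading a
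Maslov index as the change of index of a generating quadratic form is familiar
from the work of Viterbo \cite{Vit}. Our contribution is the observation that
this elimination, carried out chart by chart, proves the whole theorem.

Section~\ref{sec:relative} contains the one lemma we need on relative indexes.
In Section~\ref{sec:forms} we recall the Maslov index and establish
\eqref{eq:idea}. The index theorem is stated and proved in
Section~\ref{sec:geodesics}.

\section{Relative index and spectral flow}\label{sec:relative}

We identify a symmetric bilinear form $B$ with its quadratic form, and we
write $n^-(B)$, $n^+(B)$ and $n_0(B)$ for its index, coindex and nullity.

\subsection{Compact perturbations of a symmetry}
Let $\Hcal$ be a real Hilbert space with a fixed \emph{symmetry}
$\mathfrak J$, that is, a self-adjoint operator with $\mathfrak J^2=\Id$. Let
$P$ be the orthogonal projection onto $N=\Ker(\mathfrak J+\Id)$. A symmetric
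form $B=\langle T\cdot,\cdot\rangle$ is called \emph{admissible} if
$T-\mathfrak J$ is compact. In this case $T^2-\Id$ is compact, so $n_0(B)$ is
finite and $0$ is not an accumulation point of the spectrum of $T$. We denote
by $P_B$ the spectral projection of $T$ for $\left]-\infty,0\right[$, and by
$V^-(B)$ its image.

The operator $P_B-P$ is compact. Indeed, it equals $u(T)-u(\mathfrak J)$ for a
suitable continuous function $u$, and it is therefore a norm limit of compact
operators $u_k(T)-u_k(\mathfrak J)$, where the $u_k$ are polynomials.
Consequently, if $B$ and $C$ are admissible, then $P_C\colon V^-(B)\to V^-(C)$
is Fredholm, with $P_B$ as an inverse modulo compact operators. Its Fredholm
index is the relative dimension
\[d(B,C)=\dim\big(V^-(B)\cap V^-(C)^\perp\big)
-\dim\big(V^-(B)^\perp\cap V^-(C)\big).\]

\begin{defin}
The \emph{relative index} $m(B)$ of an admissible form $B$ is the Fredholm
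index of $P\colon V^-(B)\to N$. The \emph{spectral flow} of a continuous path
$(B_r)_{r\in[a,b]}$ of admissible forms is $\spfl(B_r,[a,b])=d(B_a,B_b)$.
\end{defin}

This is the expression for the spectral flow adopted in \cite[\S2.3]{GPP},
following \cite{FPR}; the forms $B_a$ and $B_b$ may be degenerate. On $V^-(B)$
the operator $PP_C-P=P(P_C-P_B)$ is compact. The additivity of the Fredholm
index thus gives
\begin{equation}\label{eq:sf}
d(B,C)=m(B)-m(C),\qquad \spfl(B_r,[a,b])=m(B_a)-m(B_b).
\end{equation}

\subsection{Invariance properties of the relative index}
A space $\Hcal\oplus\R^k$ will always carry the symmetry
$\mathfrak J\oplus\Id$. A bounded symmetric form on it is admissible as soon
as its restriction to $\Hcal$ is, because the remaining blocks have finite
rank. By a \emph{shear} we mean an operator $\Id+F$, where $F$ is bounded, has
finite rank and satisfies $F^2=0$.

\begin{lem}\label{thm:inv}
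The relative index has the following properties.
\begin{itemize}
\item[(a)] It is constant along any norm continuous path of admissible forms
of constant nullity.
\item[(b)] If $B$ is admissible and $U$ is a shear, then
$m\big(B(U\cdot,U\cdot)\big)=m(B)$.
\item[(c)] If $B$ is admissible and $b$ is a symmetric form on $\R^k$, then
$m(B\oplus b)=m(B)+n^-(b)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $B_r=\langle T_r\cdot,\cdot\rangle$ be the path and fix $r_0$. Choose
$\delta>0$ so that $[-\delta,\delta]$ meets the spectrum of $T_{r_0}$ at most
in $0$. For $r$ near $r_0$, the spectral projections of $T_r$ for
$\left]-\infty,-\delta\right[$ and for $\left]-\delta,\delta\right[$ are
continuous in $r$. Hence, for $r$ close enough to $r_0$, the image of the
first is mapped isomorphically onto $V^-(B_{r_0})$ by $P_{B_{r_0}}$, and the
second has rank $n_0(B_{r_0})$. By \eqref{eq:sf} and the first of these facts,
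\begin{equation}\label{eq:count}
m(B_r)-m(B_{r_0})=
\#\big\{\text{eigenvalues of $T_r$ in $\left]-\delta,0\right[$}\big\},
\end{equation}
counted with multiplicity. By the second, this number is zero if
$n_0(B_r)=n_0(B_{r_0})$. Thus $m(B_r)$ is locally constant.

(b) Write $U=\Id+F$. The operators $U_r=\Id+rF$, $r\in[0,1]$, have inverse
$\Id-rF$. So the forms $B(U_r\cdot,U_r\cdot)$ have constant nullity. They are
admissible because $F$ has finite rank, and (a) applies.

(c) We have $V^-(B\oplus b)=V^-(B)\oplus V^-(b)$, and the projection onto $N$
vanishes on the second summand.
\end{proof}

\begin{rem}
Formula \eqref{eq:count} does not require constant nullity. It shows that
$\spfl$ is the net number of eigenvalues that pass from negative to
nonnegative, as in the definition of Phillips \cite{Phi}.
\end{rem}

\section{On the Maslov index and Morse--Sturm forms}\label{sec:forms}

Let $g$ be a nondegenerate symmetric bilinear form on $\R^n$. We fix a
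Euclidean inner product on $\R^n$ for which $g=\langle G\cdot,\cdot\rangle$
with $G^2=\Id$. An endomorphism $A$ is \emph{$g$-symmetric} if
$g(A\cdot,\cdot)$ is symmetric.

\subsection{Charts and the Maslov index}\label{sub:maslov}
Consider $\R^n\oplus\R^n$ with the symplectic form
\[\omega_g\big((x,y),(x',y')\big)=g(x,y')-g(y,x'),\]
and set $L_0=\{0\}\oplus\R^n$. The Lagrangians transversal to $L_0$ are the
graphs $\mathrm{Gr}(A)=\{(x,Ax):x\in\R^n\}$ of the $g$-symmetric endomorphisms
$A$. Let $L$ be a Lagrangian transversal to $\mathrm{Gr}(A)$. For each
$p\in\R^n$ there is a unique $(x,y)\in L$ with $y-Ax=p$, and we set
\begin{equation}\label{eq:chart}
\varphi_A(L)(p,q)=\omega_g\big((x,Ax),(0,q)\big)=g(x,q).
\end{equation}
The map $L\mapsto\varphi_A(L)$ takes values in the symmetric forms on
$\R^n\cong L_0$. It is the standard chart of the Lagrangian Grassmannian
associated with the pair $(L_0,\mathrm{Gr}(A))$, as in \cite[\S3.2]{GPP}.

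These charts cover the Lagrangian Grassmannian. Indeed, if $(x,cGx)$ and
$(x',c'Gx')$ lie in a Lagrangian $L$, then $(c'-c)\langle x,x'\rangle=0$; so
$L$ is transversal to $\mathrm{Gr}(cG)$ for all but at most $n$ values of
$c\in\R$. Given a continuous curve $\gamma$ of Lagrangians on $[0,1]$, we can
therefore choose a partition $0=t_0<\dots<t_k=1$ and $g$-symmetric
endomorphisms $A_1,\dots,A_k$ such that $\gamma(t)$ is transversal to
$\mathrm{Gr}(A_i)$ for all $t\in[t_{i-1},t_i]$. The \emph{Maslov index} of
$\gamma$ is
\begin{equation}\label{eq:maslov}
\mu_{L_0}(\gamma)=\sum_{i=1}^k
\Big[n^-\big(\varphi_{A_i}(\gamma(t_{i-1}))\big)
-n^-\big(\varphi_{A_i}(\gamma(t_i))\big)\Big].
\end{equation}
Each summand is the increment of the extended coindex $n^++n_0=n-n^-$, so this
is the definition of \cite[\S3.3]{GPP}. The sum is known to be independent of
the choices. We do not rely on this fact, since our proof applies to every
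choice.

\subsection{Morse--Sturm forms}
Give the Sobolev spaces
\[\Ecal=\big\{W\in H^1([0,1],\R^n):W(0)=0\big\},\qquad
\Hcal=\big\{W\in\Ecal:W(1)=0\big\}\]
the inner product $\int_0^1\langle V',W'\rangle\,\mathrm ds$. Setting
$e_x(s)=sx$, we identify $\Hcal\oplus\R^n$ isometrically with $\Ecal$ by
$(V,x)\mapsto V+e_x$. The symmetry of $\Hcal$ is $\mathfrak JV=GV$, and that
of $\Ecal$ is $\mathfrak J\oplus\Id$.

For a continuous curve $K$ of $g$-symmetric endomorphisms on $[0,1]$, define
\[I_K(V,W)=\int_0^1\big[g(V',W')+g(KV,W)\big]\,\mathrm ds,\qquad V,W\in\Ecal,\]
and let $S_K$ be the restriction of $I_K$ to $\Hcal$. These forms depend
continuously on $K$ in the supremum norm. The form $S_0$ is represented by
$\mathfrak J$, so
\begin{equation}\label{eq:zero}
m(S_0)=n_0(S_0)=0.
\end{equation}
Every $S_K$ is admissible, since the inclusion $\Hcal\subset L^2$ is compact.

Let $\mathbb J_K$ be the $n$-dimensional space of solutions of $J''=KJ$ with
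$J(0)=0$. Integration by parts gives
\begin{equation}\label{eq:green}
I_K(J,W)=g\big(J'(1),W(1)\big),\qquad J\in\mathbb J_K,\ W\in\Ecal.
\end{equation}
Conversely, if $J\in\Ecal$ and $I_K(J,W)=0$ for all $W\in\Hcal$, then $J''=KJ$
in the sense of distributions, and so $J\in\mathbb J_K$. In particular,
$\Ker(S_K)=\mathbb J_K\cap\Hcal$.

\begin{defin}
Let $A$ be a $g$-symmetric endomorphism. The pair $(K,A)$ is \emph{regular} if
the map $\mathbb J_K\ni J\mapsto J'(1)-AJ(1)\in\R^n$ is an isomorphism. We
then denote its inverse by $p\mapsto J_p$, and we define bilinear forms on
$\Ecal$ and on $\R^n$ by
\[B_{K,A}(V,W)=I_K(V,W)-g\big(AV(1),W(1)\big),\qquad
\psi_{K,A}(p,q)=g\big(J_p(1),q\big).\]
\end{defin}

The form $B_{K,A}$ is admissible, because its restriction to $\Hcal$ is $S_K$.

\subsection{An index identity}

\begin{prop}\label{thm:identity}
If $(K,A)$ is regular, then $B_{K,A}$ is nondegenerate, $\psi_{K,A}$ is
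symmetric, and
\begin{equation}\label{eq:identity}
m(S_K)+n_0(S_K)+n^-(\psi_{K,A})=m(B_{K,A}).
\end{equation}
\end{prop}

\begin{proof}
We drop the subscripts from $S$, $B$ and $\psi$. By \eqref{eq:green},
\begin{equation}\label{eq:robin}
B(J_p,W)=g\big(p,W(1)\big),\qquad p\in\R^n,\ W\in\Ecal.
\end{equation}
An element of $\Ker(B)$ is $I_K$-orthogonal to $\Hcal$, so it equals $J_p$ for
some $p$, and \eqref{eq:robin} forces $p=0$. Thus $B$ is nondegenerate. Also,
$\psi(p,q)=B(J_q,J_p)$ is symmetric. Its kernel consists of the $p$ with
$J_p(1)=0$, and hence $n_0(\psi)=n_0(S)$.

Consider the admissible quadratic form
\[Q(W,p)=B(W,W)-2g\big(p,W(1)\big)\]
on $\Ecal\oplus\R^n$. We compute $m(Q)$ in two ways, each time using parts (b)
and (c) of Lemma~\ref{thm:inv}.

First apply the shear $(W,p)\mapsto(W+J_p,p)$. By \eqref{eq:robin} the mixed
terms cancel, and
\begin{equation}\label{eq:first}
Q(W+J_p,p)=B(W,W)-\psi(p,p).
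\end{equation}
Therefore $m(Q)=m(B)+n^+(\psi)$.

Next write $W=V+e_x$ with $V\in\Hcal$, so that $W(1)=x$. Define a bounded
linear map $\rho\colon\Ecal\to\R^n$ by
\[g\big(\rho(W),y\big)=B\big(V+\tfrac12e_x,e_y\big),\qquad y\in\R^n.\]
Then $B(W,W)=S(V,V)+2g(\rho(W),x)$, and the shear
$(W,p)\mapsto(W,p+\rho(W))$ gives
\begin{equation}\label{eq:second}
Q\big(W,p+\rho(W)\big)=S(V,V)-2g(p,x).
\end{equation}
The quadratic form $h(x,p)=-2g(p,x)$ on $\R^{2n}$ is nondegenerate and changes
sign under $p\mapsto-p$, so it has index $n$. Therefore $m(Q)=m(S)+n$.

Comparing the two values, we obtain
\[m(B)=m(S)+n-n^+(\psi)=m(S)+n_0(S)+n^-(\psi).\qedhere\]
\end{proof}

\begin{example}
Take $n=1$, $g(x,y)=xy$, $A=0$ and $K=-\kappa^2$, where $\kappa>0$ and
$\cos\kappa\ne0$. Here $m$ is the usual Morse index, and
$\psi(p,p)=p^2\tan(\kappa)/\kappa$. We have
$m(S)+n_0(S)=\lfloor\kappa/\pi\rfloor$ and
$m(B)=\lfloor\kappa/\pi+\frac12\rfloor$. The two integers differ by $1$ if
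$\tan\kappa<0$ and are equal otherwise, in agreement with
\eqref{eq:identity}. The degenerate values $\kappa\in\pi\mathbb Z$ are no
exception.
\end{example}

\section{Semi-Riemannian geodesics}\label{sec:geodesics}

\subsection{The three indexes of a geodesic}
Let $\theta\colon[0,1]\to M$ be a geodesic of an $n$-dimensional
semi-Riemannian manifold $(M,g)$. In a parallel frame along $\theta$ the metric
becomes a constant nondegenerate form $g$ on $\R^n$. The Jacobi equation
becomes $Y''=RY$, where $R$ is a smooth curve of $g$-symmetric endomorphisms,
and the index form of $\theta$ becomes $S_R$. The subspaces
\[\gamma(t)=\big\{(Y(t),Y'(t)):Y\in\mathbb J_R\big\},\qquad t\in[0,1],\]
form a continuous curve with $\gamma(0)=L_0$. They are Lagrangian, because
$g(Y_1,Y_2')-g(Y_1',Y_2)$ is constant for any two solutions $Y_1$, $Y_2$.

Set $R_t(s)=t^2R(ts)$ for $s,t\in[0,1]$. For $t>0$, the form $S_{R_t}$ is the
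index form of the geodesic $s\mapsto\theta(ts)$. Finally, fix
$M_0>\|R\|_\infty$, where $\|R\|_\infty$ is the supremum of the operator norms
of $R(t)$ with respect to any Euclidean norm $|\cdot|$ on $\R^n$.

\begin{defin}[{\cite[\S\S4.1, 4.4, 4.5]{GPP}}]
The \emph{Maslov index}, the \emph{generalized Morse index} and the
\emph{spectral index} of $\theta$ are
\begin{align*}
\iMaslov(\theta)&=\mu_{L_0}(\gamma)+n^-(g),\\
\iMorse(\theta)&=n_0(S_R)-\spfl\big(S_{R_t},\ t\in[0,1]\big),\\
\ispec(\theta)&=n_0(S_R)-\spfl\big(S_{R-\lambda},\ \lambda\in[-M_0,0]\big).
\end{align*}
\end{defin}

\subsection{The index theorem}

\begin{teo}[Giamb\`o--Piccione--Portaluri]\label{thm:index}
For every geodesic $\theta\colon[0,1]\to M$ of a semi-Riemannian manifold,
with conjugate endpoints or not,
\[\iMaslov(\theta)=\ispec(\theta)=\iMorse(\theta).\]
\end{teo}

\begin{proof}
Put $f(t)=m(S_{R_t})+n_0(S_{R_t})$. Since $R_0=0$ and $R_1=R$, formulas
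\eqref{eq:sf} and \eqref{eq:zero} give
\[f(0)=0,\qquad \iMorse(\theta)=f(1),\qquad
\ispec(\theta)=f(1)-m(S_{R+M_0}).\]

\emph{The spectral index.} Let $r\in[0,1]$ and $V\in\Ker(S_{r(R+M_0)})$, so
that $V''=r(R+M_0)V$ and $V(0)=V(1)=0$. Taking the Euclidean product with $V$
and integrating, we get
\[0\ge\int_0^1\Big[|V'|^2+r\big(M_0-\|R\|_\infty\big)|V|^2\Big]\,\mathrm ds,\]
whence $V=0$. By Lemma~\ref{thm:inv}(a), $m(S_{R+M_0})=m(S_0)=0$, and so
$\ispec(\theta)=f(1)$.

\emph{The Maslov index.} Let $[a,b]=[t_{i-1},t_i]$ and $A=A_i$ be as in
\eqref{eq:maslov}, and let $t\in[a,b]$. If $t>0$, the elements of
$\mathbb J_{R_t}$ are the functions $J(s)=Y(ts)/t$ with $Y\in\mathbb J_R$, and
\[J'(1)-tAJ(1)=Y'(t)-AY(t),\qquad J(1)=Y(t)/t.\]
As $\gamma(t)$ is transversal to $\mathrm{Gr}(A)$, the pair $(R_t,tA)$ is
regular. Writing $\psi_t=\psi_{R_t,tA}$ and comparing with \eqref{eq:chart},
we find
\begin{equation}\label{eq:scaling}
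\varphi_A(\gamma(t))=t\,\psi_t\qquad(t>0).
\end{equation}
If $t=0$, the pair $(R_t,tA)=(0,0)$ is regular as well, with $J_p(s)=sp$. In
this case $\psi_0=g$, whereas $\varphi_A(\gamma(0))=\varphi_A(L_0)=0$.

By Proposition~\ref{thm:identity}, the forms $B_{R_t,tA}$, $t\in[a,b]$, are
all nondegenerate. They depend continuously on $t$, so their relative index is
constant by Lemma~\ref{thm:inv}(a). Identity \eqref{eq:identity} now says that
$f(t)+n^-(\psi_t)$ is constant on $[a,b]$. Thus
\[f(b)-f(a)=n^-(\psi_a)-n^-(\psi_b).\]
If $a>0$, then by \eqref{eq:scaling} the right hand side is the $i$-th summand
of \eqref{eq:maslov}. If $a=0$, it is that summand plus $n^-(g)$. Adding over
$i$, we conclude that
\[f(1)=f(1)-f(0)=\mu_{L_0}(\gamma)+n^-(g)=\iMaslov(\theta).\qedhere\]
\end{proof}

\begin{rem}
The proof uses only the continuity of $R$, and the set of conjugate instants
is arbitrary. It also explains the term $n^-(g)$ in the definition of
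$\iMaslov(\theta)$: after rescaling, the chart form at $t=0$ is $g$ instead
of $0$.
\end{rem}

\begin{rem}
Formulas \eqref{eq:first} and \eqref{eq:second} together give the congruence
\eqref{eq:idea}. If the regular pair $(K,A)$ depends smoothly on a parameter,
then so do the two shears. Partial signatures are unaffected by nondegenerate
summands and by smooth families of congruences (for the latter see
\cite[\S2.4]{GPP}). Hence $S_K$ and $-\psi_{K,A}$ have the same partial
signatures at each isolated degeneracy instant. For $K=R-\lambda$ this
recovers the local comparison on which the original proof is based, although
Theorem~\ref{thm:index} no longer depends on it.
\end{rem}

\end{document}
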